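\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact precision limit of an indirect quantum probe, with application to a cavity-coupled bosonic Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely the parameters of a Hamiltonian can be estimated when the system is reached only through a probe. For any finite-dimensional system that the probe can control, and any number of parameters, the long-time optimum over all adaptive, memory-assisted protocols is the value of one time-independent semidefinite program. The only price of indirect access is that certain currents must vanish. We solve this program, for every atom number $N\ge2$, for the tunnelling and interaction rates of a double-well condensate coupled to a cavity. Joint estimation ties with sequential estimation for $N=2$ and is strictly better for all $N\ge3$, by a factor of up to $25/16$. Classical pump pulses and homodyne detection on a lossy cavity reach the optimum within a relative error $O(1/N)$, from any atomic state.
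\end{abstract}

\maketitle

A quantum simulator must be calibrated before its output can be trusted, and the degrees of freedom to be calibrated are often out of direct reach. A condensate in a double well~\cite{milburn} observed through an optical cavity is a typical case: the light senses the population of one well, whereas the unknown quantities are the tunnelling rate $R$ and the interaction rate $\kappa$. Zuppardo \emph{et al.}~\cite{zuppardo} applied quantum estimation theory (QET) to this system. They evaluated numerically the quantum Fisher information of the intracavity field for two atoms and a constant pump, and found sequential estimation of $R$ and $\kappa$ to be better on average than joint estimation. They did not optimize over the ways in which the cavity can be used.

Such an optimization is well understood when the whole system can be controlled. For one parameter, the Fisher information after a time $t$ is $t^2$ times the squared spectral width of the generator~\cite{direct}. The coefficient of $t^2$ is also known under Markovian noise, for one parameter~\cite{zhou} and for several~\cite{gorecki}. Less is known for indirect access. Kiukas, Yuasa and Burgarth~\cite{kiukas} reached the direct bound for two spins and optimized longer chains numerically. Mann \emph{et al.}~\cite{mann} gave sufficient conditions for $t^2$ scaling when a probe interacts with an inaccessible memory. Quantum combs give optimizations whose size grows with the number of time steps, as well as asymptotic upper bounds~\cite{combs}. Learning algorithms reach Heisenberg scaling for directly accessible bosons~\cite{li}, and for qubits that are all controlled but read through one site~\cite{liu}, without fixing the optimal constant. To our knowledge the exact limit of a general indirect probe has not been found, even for one parameter.

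In this paper we find it for any number of parameters [Eq.~\eqref{general}]. We then solve the resulting optimization for the junction at every atom number [Eq.~\eqref{main}], which settles the long-time comparison of joint and sequential estimation. Finally, we show that the apparatus of Ref.~\cite{zuppardo}, with a pulsed pump, performs at large $N$ as well as unrestricted control of the atoms [Eqs.~\eqref{directbound} and \eqref{classical}].

Section~\ref{model} defines the model and the allowed protocols. Section~\ref{mapping} derives the operations that short pulses perform on the atoms. Section~\ref{QET} proves the general limit, Sec.~\ref{junction} evaluates it for the junction, and Sec.~\ref{light} gives the protocol with classical light. Section~\ref{conc} states our conclusions and their scope.

\section{The model}
\label{model}

Let $\ket n$ be the state with $n$ of the $N\ge2$ atoms in the illuminated well. Up to a constant, and with $\hbar=1$, the two-mode Hamiltonian is
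\begin{equation}
H_A=RX-2\kappa Q,\qquad X=\sum_{n=0}^{N-1}\ell_n\ket{n+1}\bra n+\mathrm{h.c.},\qquad Q=\hat n(N-\hat n),
\end{equation}
where $\ell_n=\sqrt{(n+1)(N-n)}$ and $R\neq0$. We write $Q_n=n(N-n)$. The extreme eigenvalues of $X$ are $\pm N$, and those of $Q$ are $0$ and $Q_*=\lfloor N^2/4\rfloor$. With dispersive shift $\beta\ne0$, detuning $\Delta_C$, pump $\eta(s)$ and decay rate $\gamma>0$, the atoms and the initially empty cavity obey~\cite{zuppardo}
\begin{equation}
\label{master}
\dot\rho=-i[H_A+(\Delta_C+\beta\hat n)\hat a^\dag\hat a+\eta\hat a^\dag+\eta^*\hat a,\rho]
+\gamma\left(\hat a\rho\hat a^\dag-\tfrac12\{\hat a^\dag\hat a,\rho\}\right).
\end{equation}

Whatever is done to the light, its action on the atoms commutes with $\hat n$. We keep only this feature in the general theory. A $d$-dimensional system $S$ has Hamiltonian $H_\theta=H+\sum_{i=1}^p\theta_iG_i$, where $\theta$ is the deviation from the working point. The probe acts through a unital $*$-algebra $\mathcal A$ of operators on $S$, whose commutant we call $\mathcal B$. For the cavity, $\mathcal A=\mathcal B$ consists of the functions of $\hat n$. For a probe spin in a network, $\mathcal A$ acts on that spin and $\mathcal B$ on all the others. Direct access means that $\mathcal A$ contains every operator.

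A \emph{protocol} of duration $t$ consists of an apparatus $E$ of any dimension, an initial state, a piecewise strongly continuous unitary propagator $U_c(s)$ on $S\otimes E$ that commutes with $\mathcal B$, and a final measurement on $E$. None of these depends on $\theta$. The full evolution is
\begin{equation}
\label{prop}
U_\theta(s)=U_c(s)\,\mathcal T\exp\left[-i\int_0^sU_c^\dag(s')H_\theta U_c(s')\,ds'\right].
\end{equation}
By dilation, this covers intermediate measurements and feedback. It covers Eq.~\eqref{master} with arbitrary input light, since the cavity and the external field can be included in $E$.

We call the probe \emph{complete} if the smallest algebra that contains $\mathcal A$ and is closed under $[H,\cdot]$ contains every operator on $S$. The cavity is complete, because
\begin{equation}
\label{current}
\Big[H_A,\sum_{m\le n}\ket m\bra m\Big]=R\ell_n\big(\ket{n+1}\bra n-\ket n\bra{n+1}\big).
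\end{equation}

We shall use limits of protocols, such as instantaneous pulses. This is legitimate for the following reason. By Eq.~\eqref{prop}, all second $\theta$-derivatives of an outcome probability are bounded by $4t^2\max_i\|G_i\|^2$. Convergence of the probabilities at each $\theta$ therefore implies convergence of their first derivatives. The Fisher information carried by finitely many outcomes of nonzero limiting probability then converges too, and the other outcomes can only add to it.

\section{Matter-to-light mapping with short pulses}
\label{mapping}

During a pulse of length $\tau\to0$ we may drop $H_A$, at a cost of at most $\tau\|H_A\|$ in norm. Take a smooth nonzero function $g$ on $[0,1]$ that vanishes at both ends, and whose primitive $h(u)=\int_0^ug$ satisfies $h(1)=0$. The pump $\eta=i[\dot\alpha+(\gamma/2+i\Delta_C)\alpha]$ gives the bare cavity the amplitude $\alpha(s)=Ag(s/\tau)$. Removing this displacement from the cavity and its output leaves the Hamiltonian $\Delta_C\hat a^\dag\hat a+\beta\hat n(\hat a^\dag+\alpha^*)(\hat a+\alpha)$.

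For each $n$ the problem is linear. The cavity and the output stay coherent, with amplitudes $z_n$ and $\sqrt\gamma z_n$, and the state acquires a phase $\Theta_n$, where
\begin{equation}
\dot z_n=-(\gamma/2+i\Delta_C+i\beta n)z_n-i\beta n\alpha,\qquad
\dot\Theta_n=-\beta n\left[|\alpha|^2+\re(\alpha^*z_n)\right].
\end{equation}
Integration gives
\begin{align}
z_n(s)&=-i\beta nA\tau\,[h(s/\tau)+O(\tau)],\\
\Theta_n(\tau)&=-\beta nA^2\tau\int_0^1|g|^2-\beta^2n^2A^2\tau^2\int_0^1\mathrm{Im}(g^*h)+O(A^2\tau^3).
\end{align}

First let $g$ be real and $A\propto\tau^{-7/4}$. The residual amplitude $z_n(\tau)$ is $O(\tau^{1/4})$, while the output mode of shape $h$ has amplitude proportional to $\tau^{-1/4}[n+O(\tau)]$. In the limit, homodyne detection of any nonzero efficiency measures $\hat n$ projectively and leaves the cavity empty.

Next let $A\propto\tau^{-1}$. Both $z_n(\tau)$ and $\gamma\int|z_n|^2ds$ are now $O(\tau)$, so the light keeps no record of $n$. The atoms undergo the kick
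\begin{equation}
\label{kick}
Z(\varphi,\chi)=e^{-i\varphi\hat n-i\chi\hat n^2}.
\end{equation}
Any $\chi$ is obtained by choosing the signed area of the loop $h$. Any $\varphi$ is obtained, modulo $2\pi$, by choosing the sequence along which $\tau\to0$. This is a geometric phase gate of the kind proposed for condensates in Ref.~\cite{hussain}.

Conjugation by a kick multiplies $\ket{n+1}\bra n$ by $e^{i[\varphi+\chi(2n+1)]}$, and evolution under $Q$ is itself a kick. By the Trotter formula, frequent kicks therefore produce
\begin{equation}
\label{Hf}
H_f=RX_f-2(\kappa-\kappa_0)Q,\qquad X_f=\sum_nf(n)\ell_n\ket{n+1}\bra n+\mathrm{h.c.}
\end{equation}
Here $\kappa_0$ is the working value of $\kappa$, and $f$ is any convex combination of the functions $e^{i(\varphi+\chi n)}$. Suppression of chosen links by a modulated interaction goes back to Ref.~\cite{gong}.

The choice $f(n)=N^{-1}\sum_{l=0}^{N-1}e^{i\varphi+2\pi il(n-m)/N}$ leaves only the link $m$, with an arbitrary phase. At the working point, either end of that link can then be emptied into the other within a time $\pi/(2|R|\ell_m)$. Proceeding inwards from both ends of the chain, in the manner of Ref.~\cite{law}, we map any given vector to any chosen $\ket n$ using each link once. We call this operation, or its inverse, a \emph{sweep}. By convexity of the integrand below, a sweep lasts at most
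\begin{equation}
\label{sweep}
\frac{\pi}{2|R|}\sum_m\frac1{\ell_m}\le\frac{\pi}{2|R|}\int_0^{N+1}\frac{du}{\sqrt{u(N+1-u)}}=\frac{\pi^2}{2|R|}\equiv t_s ,
\end{equation}
whatever the values of $N$ and $\kappa$.

\section{QET approach: the exact limit of an indirect probe}
\label{QET}

After $M$ runs, the covariance matrix of a locally unbiased estimator is at least $F^{-1}/M$, where $F$ is the classical Fisher matrix of one run. This bound is attainable~\cite{paris}. Given a weight matrix $W>0$, we therefore minimize $\Tr(WF^{-1})$, set to $\infty$ if $F$ is singular. Since $F$ refers to an actual measurement, any incompatibility between the parameters is accounted for.

We first put $F$ in a convenient form, following the treatment of pure states in Ref.~\cite{matsumoto}. Purify the initial state to a vector $e_0$, make the measurement projective, and write $U(s)=U_0(s)$ and $U=U(t)$. At $\theta=0$ we have $\partial_iU_\theta(t)=-iUK_i$, with $K_i=\int_0^tU^\dag(s)G_iU(s)\,ds$. Choose real functions $\phi_1,\dots,\phi_p$ of the outcome that have zero mean, are orthonormal, and whose span contains the scores. Coin tosses may be appended to the outcome if necessary. Then $F_{ij}=\sum_\mu\partial_i\langle\phi_\mu\rangle\,\partial_j\langle\phi_\mu\rangle$. Regard $\phi_\mu$ as an observable and put $e_\mu=iU^\dag\phi_\mu Ue_0$. The vectors $e_0,\dots,e_p$ are orthonormal, and
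\begin{equation}
\label{FB}
F=4\tilde B^T\tilde B,\qquad\tilde B_{\mu i}=\re\bra{e_\mu}K_i\ket{e_0}\qquad(\mu,i=1,\dots,p).
\end{equation}

Conversely, let any orthonormal family $e_0,\dots,e_p$ be given. Take a real orthogonal matrix $O$ with $O_{m0}=(p+1)^{-1/2}$, and form the orthonormal vectors
\begin{equation}
\label{basis}
O_{m0}Ue_0-i\sum_{\mu\ge1}O_{m\mu}Ue_\mu\qquad(m=0,\dots,p).
\end{equation}
A projective measurement that distinguishes them with certainty has probabilities $O_{m0}^2$ and derivatives $2O_{m0}\sum_{\mu\ge1}O_{m\mu}\tilde B_{\mu i}$. Its Fisher matrix is again Eq.~\eqref{FB}.

We now introduce the objects that fix the limit. A \emph{code} is an orthonormal family $e_0,\dots,e_p$ in $S\otimes E$. Its \emph{response} is the $p\times p$ matrix $B_{\mu i}=\re\bra{e_\mu}G_i\ket{e_0}$. The code is \emph{current-free} if
\begin{equation}
\label{free}
\bra{e_\mu}[H,C]\ket{e_\nu}=0\qquad\text{for all }C\in\mathcal B\text{ and }0\le\mu,\nu\le p .
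\end{equation}
A code defines a unital completely positive map $\Phi(Y)_{\mu\nu}=\bra{e_\mu}Y\ket{e_\nu}$ on the operators of $S$. By Stinespring's theorem, every such map comes from a code with finite-dimensional $E$. The responses of current-free codes thus form a compact convex set $\mathcal R$.

No protocol can do asymptotically better than a current-free code. To see this, take the vectors of Eq.~\eqref{FB} and define the unital completely positive map
\begin{equation}
\label{Phit}
\Phi_t(Y)_{\mu\nu}=\frac1t\int_0^t\bra{e_\mu}U^\dag(s)YU(s)\ket{e_\nu}\,ds .
\end{equation}
For $C\in\mathcal B$, Eq.~\eqref{prop} gives $\frac{d}{ds}U^\dag(s)CU(s)=iU^\dag(s)[H,C]U(s)$, however strong the control. Hence $t\|\Phi_t([H,C])\|\le2\|C\|$. Let $Y_l=i[H,C_l]$ be a Hermitian basis of $[H,\mathcal B]$, orthonormal for the trace inner product. Put $t_0=2d\sum_l\|C_l\|$ and
\begin{equation}
(t+t_0)\Phi(Y)=t\Phi_t(Y)-t\sum_l\Tr(Y_lY)\,\Phi_t(Y_l)+\frac{t_0}{d}\Tr(Y)\openone .
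\end{equation}
The Choi matrix of the second term has norm at most $t_0/d$, and that of the third is $t_0/d$ times the identity. So $\Phi$ is completely positive. Since the $Y_l$ are traceless, $\Phi$ is unital and annihilates every $Y_l$. Its response $B$ thus lies in $\mathcal R$, and
\begin{equation}
\label{upper}
\tilde B=(t+t_0)B+O(1),
\end{equation}
with a remainder bounded independently of the protocol and of $t$.

For the converse, we first show that a current-free code can be held still by an allowed, time-independent control. Replace its map $\Phi$ by $(1-\epsilon)\Phi+\epsilon\Tr(\cdot)\openone/d$. This preserves Eq.~\eqref{free}, multiplies $B$ by $1-\epsilon$, and makes the Choi matrix positive definite. That matrix is the Gram matrix of the vectors $\langle j|e_\mu\rangle\in E$, where $\ket j$ is a basis of $S$. Hence $\sum_\mu C_\mu e_\mu=0$ with $C_\mu\in\mathcal B$ forces every $C_\mu=0$.

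Let $\Pi$ project onto the space of all such sums, which is invariant under $\mathcal B$. We can define an operator $L=L\Pi$ by
\begin{equation}
L\sum_\mu C_\mu e_\mu=\sum_\mu C_\mu He_\mu .
\end{equation}
Both $L$ and $\Pi$ commute with $\mathcal B$. For $C,C'\in\mathcal B$, Eq.~\eqref{free} gives
\begin{equation}
\langle Ce_\mu|LC'e_\nu\rangle=\bra{e_\mu}C^\dag C'H\ket{e_\nu}=\bra{e_\mu}HC^\dag C'\ket{e_\nu}=\langle LCe_\mu|C'e_\nu\rangle ,
\end{equation}
so that $\Pi L=L^\dag\Pi$. The operator $H_c=\Pi L-L-L^\dag$ is therefore Hermitian, commutes with $\mathcal B$, and satisfies
\begin{equation}
\label{hold}
(H+H_c)e_\mu=0\qquad(\mu=0,\dots,p).
\end{equation}

It remains to load and read the code, and here we use completeness through an argument familiar from indirect control~\cite{kato}. Take $3\le\dim E<\infty$. Let $\mathfrak g$ be the complex Lie algebra generated by $H$ and by all operators on $S\otimes E$ that commute with $\mathcal B$. Consider those $Y$ for which $Y\otimes\ket j\bra{j'}\in\mathfrak g$ for all distinct basis states $j,j'$ of $E$. They form a linear space that contains $\mathcal A$ and is closed under $[H,\cdot]$. It is also closed under products, since
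\begin{equation}
\label{lie}
\big[\,Y\otimes\ket j\bra m,\;Y'\otimes\ket m\bra{j'}\,\big]=YY'\otimes\ket j\bra{j'}
\end{equation}
for distinct $j,m,j'$. For a complete probe it thus contains every $Y$, and further commutators show that $\mathfrak g$ contains every operator on $S\otimes E$.

On a compact connected Lie group, a right-invariant control system with drift reaches every element in finite time if its generators generate the Lie algebra~\cite{jurdjevic}. At $\theta=0$ we can therefore implement any unitary on $S\otimes E$. We use one unitary to store the initial state of $S$ in a spare register and to prepare $e_0$. We then apply $H_c$. A second unitary writes the label $m$ of the vectors \eqref{basis} into $E$. By Eq.~\eqref{hold}, neither unitary depends on $t$, so they contribute $O(1)$ to $K_i$. Hence $\tilde B=(1-\epsilon)tB+O(1)$.

Letting $t\to\infty$ and then $\epsilon\to0$, and comparing with Eq.~\eqref{upper}, we obtain our general result. \emph{For a complete probe and any initial state of the system,}
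\begin{equation}
\label{general}
\boxed{\;\lim_{t\to\infty}t^2\inf_{\rm protocols}\Tr(WF^{-1})=\mathcal C\equiv\min_{B\in\mathcal R}\Tr\big[W(4B^TB)^{-1}\big].\;}
\end{equation}
Without completeness, $\mathcal C$ is still an asymptotic lower bound.

Equation~\eqref{general} is a semidefinite program in a Choi matrix of size $d(p+1)$. Indeed, a real orthogonal transformation of $e_1,\dots,e_p$ makes $\Lambda=2BW^{-1/2}$ symmetric and positive semidefinite. The cost is then $\Tr\Lambda^{-2}$, which is the minimum of $\Tr\,\Gamma^2$ subject to $\left(\begin{smallmatrix}\Gamma&\openone\\ \openone&\Lambda\end{smallmatrix}\right)\ge0$. This last step follows Ref.~\cite{gorecki}, where the constraints on the code come from error correction.

For one parameter the answer is simpler. Let $g_+$ and $g_-$ be the largest and smallest values of $\Tr(\rho G)$ over states with $\Tr(\rho[H,C])=0$ for all $C\in\mathcal B$. The number $2B$ is the difference of the means of $G$ in the current-free states $(e_0\pm e_1)/\sqrt2$. Any two current-free states arise in this way, by purifying them in orthogonal subspaces of $E$. Hence, for a complete probe,
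\begin{equation}
\label{single}
\lim_{t\to\infty}t^{-2}\sup F=(g_+-g_-)^2 .
\end{equation}
The full-rank state $\openone/d$ is current-free, so $g_+=g_-$ holds exactly when $G=c\openone+i[H,C]$ for a number $c$ and some $C\in\mathcal B$. In that case $K=ct+U^\dag CU-C$, and Eq.~\eqref{FB} gives $F\le16\|C\|^2$. The optimal information therefore either grows as $t^2$ or stays bounded for all time.

\section{QET approach: the tunnelling and interaction rates}
\label{junction}

For the junction, $G_R=X$ and $G_\kappa=-2Q$. We take $W=\mathrm{diag}(w_R,w_\kappa)>0$ and denote the diagonal entries of $4B^TB$ by $f_R$ and $f_\kappa$. For a vector $u\in S\otimes E$ we write $u_n=\langle n|u\rangle\in E$. By Eq.~\eqref{current}, a code is current-free exactly when all $u,v$ in its span obey
\begin{equation}
\label{sym}
\langle u_{n+1}|v_n\rangle=\langle u_n|v_{n+1}\rangle\qquad(0\le n<N).
\end{equation}

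Real atomic vectors are current-free, so Eq.~\eqref{single} gives the single-parameter optima $f_R=4N^2$ and $f_\kappa=4Q_*^2$. A sequential strategy devotes a fraction $\nu$ of the runs to $R$ and the rest to $\kappa$~\cite{zuppardo,separate}. Even if the other rate is known in each run, its best cost is
\begin{equation}
\label{seq}
\mathcal C_{se}=\min_\nu\left(\frac{\sigma_R^2}{\nu}+\frac{\sigma_\kappa^2}{1-\nu}\right)=(\sigma_R+\sigma_\kappa)^2,\qquad
\sigma_R=\frac{\sqrt{w_R}}{2N},\quad\sigma_\kappa=\frac{\sqrt{w_\kappa}}{2Q_*}.
\end{equation}

For joint estimation, take a real unit vector $\psi$ with $x=\langle X\rangle\ge0$ and $q=\langle Q\rangle$. Let $\psi_+,\psi_-,\psi_\circ$ be the atomic vectors $\psi$, $(-1)^{\hat n}\psi$, $\ket0$, tagged by three orthogonal states of $E$. For $0\le r\le1$, the code
\begin{equation}
\label{code}
e_0=\sqrt{\tfrac r2}(\psi_++\psi_-)+\sqrt{1-r}\,\psi_\circ,\quad
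e_1=\tfrac1{\sqrt2}(\psi_+-\psi_-),\quad
e_2=\sqrt{\tfrac{1-r}2}(\psi_++\psi_-)-\sqrt r\,\psi_\circ
\end{equation}
satisfies Eq.~\eqref{sym}. Its response is diagonal, with
\begin{equation}
\label{ff}
f_R=4rx^2,\qquad f_\kappa=16r(1-r)q^2 .
\end{equation}
Minimizing $w_R/f_R+w_\kappa/f_\kappa$ over $r$ gives the cost
\begin{equation}
\label{cost}
\mathcal K(x,q)=\left(\sqrt{\frac{w_R}{4x^2}+\frac{w_\kappa}{16q^2}}+\frac{\sqrt{w_\kappa}}{4q}\right)^2 .
\end{equation}

We now prove that no current-free code improves on this family. Fix $k\ge0$ and let $\psi$ be the top eigenvector of $X+kQ$. This is a number-squeezed ground state of a repulsive junction~\cite{sorensen}. By the Perron--Frobenius theorem, its components satisfy $\psi_n=\psi_{N-n}>0$. Define
\begin{equation}
\delta_n=q-Q_n,\quad T_n=\ell_n\psi_n\psi_{n+1},\quad a_n=\frac{T_{n-1}}{\psi_n^2},\quad b_n=\frac{T_n}{\psi_n^2},\quad y_n=\frac1{T_n}\sum_{m\le n}\psi_m^2\delta_m ,
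\end{equation}
where $T_n$ and $y_n$ are defined for $0\le n<N$, and $a_0=b_N=0$. The eigenvalue equation and $\sum_n\psi_n^2\delta_n=0$ give
\begin{equation}
\label{rec}
a_n+b_n=x+k\delta_n,\qquad b_ny_n-a_ny_{n-1}=\delta_n\qquad(0\le n\le N).
\end{equation}
In particular $y_0=q/(x+kq)$, so $ky_0<1$. Reflection gives $b_n=a_{N-n}$ and $y_{N-1-n}=-y_n$. The estimate we need is
\begin{equation}
\label{key}
|y_n|\le y_0,\qquad D_n\equiv\frac{b_ny_n^2}{1+ky_n}+\frac{a_ny_{n-1}^2}{1-ky_{n-1}}\le D_0=\frac{q^2}{x+2kq}.
\end{equation}
We derive it in four steps.

(i) The sequence $\lambda_n=a_n/n$, $1\le n\le N$, is nondecreasing. From $b_na_{n+1}=\ell_n^2$ we have $b_n=(N-n)/\lambda_{n+1}$. Subtracting the first of Eqs.~\eqref{rec} at $n$ from that at $n-1$ gives
\begin{equation}
(n-1)(\lambda_{n-1}-\lambda_n)+(N-n)(\lambda_n^{-1}-\lambda_{n+1}^{-1})+\lambda_n^{-1}-\lambda_n=k(N+1-2n).
\end{equation}
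Suppose that a maximal strictly decreasing run goes from $n$ to $n'>n$. The first two terms are nonpositive at $n$ and nonnegative at $n'$. Since the right side is nonincreasing in $n$, we get $\lambda_n^{-1}-\lambda_n\ge\lambda_{n'}^{-1}-\lambda_{n'}$. This means $\lambda_n\le\lambda_{n'}$, a contradiction.

(ii) For $n\le n_*=\lfloor N/2\rfloor$ we have
\begin{equation}
\label{ii}
2qa_n\le xQ_n .
\end{equation}
This is trivial for $n=0$. By (i), both $a_n$ and $a_n/Q_n=\lambda_n/(N-n)$ increase with $n$. Since $q\le Q_*$, we have $2a_{n_*}\le a_{n_*}+a_{N-n_*}=x+k(q-Q_*)\le x$. Thus $2qa_n/Q_n\le xq/Q_*\le x$.

(iii) For $n<N/2$ we have $0\le y_n\le y_0$. The number $2T_ny_n$ is the sum of $\psi_m^2(q-Q_m)$ over the sites with $Q_m\le Q_n$. It is nonnegative because $q$ is the mean of $Q$. Equations~\eqref{rec} and \eqref{ii} give $b_n-a_n\ge x+k\delta_n-xQ_n/q=\delta_n/y_0$. By induction, $b_ny_n\le\delta_n+a_ny_0\le b_ny_0$. Reflection then gives $|y_n|\le y_0$ on every link.

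(iv) For $n<N/2$, step (iii) and $(1+ky_0)/(1-ky_0)=1+2kq/x$ give
\begin{equation}
D_n\le\frac{y_0^2}{1+ky_0}\left(a_n+b_n+\frac{2kqa_n}{x}\right)\le\frac{y_0^2\,(x+kq)}{1+ky_0}=D_0 ,
\end{equation}
where we used Eq.~\eqref{ii}. For $n=N/2$ put $y=y_{n-1}=-y_n$. Equations~\eqref{rec} give $2a_n=x/(1+ky)$, whence $D_n=xy^2/(1-k^2y^2)\le xy_0^2/(1-k^2y_0^2)=D_0$. Since $D_{N-n}=D_n$, Eq.~\eqref{key} follows.

To apply it, orient the links by setting $T_{n,n+1}=T_{n+1,n}=T_n$ and $y_{n,n+1}=-y_{n+1,n}=y_n$. For $\xi,u,v$ in the span of a current-free code, consider
\begin{equation}
\sum_{|n-m|=1}T_{nm}(1+ky_{nm})\left\|\frac{u_m}{\psi_m}-\frac{\xi_n}{\psi_n}+\frac{y_{nm}}{1+ky_{nm}}\,\frac{v_n}{\psi_n}\right\|^2\ge0 .
\end{equation}
Write $\delta=q-Q$. By Eqs.~\eqref{rec}, the three squared terms sum to $x\|u\|^2$, $\bra\xi x+2k\delta\ket\xi$ and $\sum_nD_n\|v_n\|^2$. The $\xi v$ cross term is $-2\re\bra v\delta\ket\xi$. In the other two cross terms, the inner products are symmetric in $n,m$ by Eq.~\eqref{sym}, while $y_{nm}$ is antisymmetric. So the $u\xi$ term is $-2\re\bra uX\ket\xi$, and the $uv$ term vanishes. With Eq.~\eqref{key} we obtain
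\begin{equation}
2\re\bra uX\ket\xi-x\|u\|^2+2\re\bra v\delta\ket\xi-D_0\|v\|^2\le\bra\xi x+2k\delta\ket\xi .
\end{equation}

Let $P$ project onto the span of the code. Choose $\xi=e_0$, $u=PXe_0/x$ and $v=P\delta e_0/D_0$, and put $\bar\delta=\bra{e_0}\delta\ket{e_0}$. We have $\|PXe_0\|^2\ge f_R/4$, $\|P\delta e_0\|^2\ge\bar\delta^2+f_\kappa/16$ and $2k\bar\delta-\bar\delta^2/D_0\le k^2D_0$. Every current-free code therefore obeys, for every $k\ge0$,
\begin{equation}
\label{tradeoff}
\frac{f_R}{4x}+\frac{(x+2kq)f_\kappa}{16q^2}\le\frac{(x+kq)^2}{x+2kq}.
\end{equation}

The point \eqref{ff} with $r=(x+kq)/(x+2kq)$ gives equality. Comparing gradients, we see that it minimizes the convex function $w_R/f_R+w_\kappa/f_\kappa$ under the constraint \eqref{tradeoff} when
\begin{equation}
\label{kchoice}
\frac{w_\kappa}{w_R}=\frac{4k^2q^4}{x^3(x+2kq)}.
\end{equation}
The right side is continuous in $k$ and vanishes at $k=0$. It diverges as $k\to\infty$, because $q\to Q_*$ and $0<x\le N$. So Eq.~\eqref{kchoice} always has a solution. Since $\Tr[W(4B^TB)^{-1}]\ge w_R/f_R+w_\kappa/f_\kappa$, we have solved Eq.~\eqref{general}. \emph{For every $N\ge2$, $R\ne0$ and $\kappa$, the exact limit for probing the junction through its population is}
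\begin{equation}
\label{main}
\boxed{\;\mathcal C=\min_{\psi\ {\rm real}}\left(\sqrt{\frac{w_R}{4\langle X\rangle_\psi^2}+\frac{w_\kappa}{16\langle Q\rangle_\psi^2}}+\frac{\sqrt{w_\kappa}}{4\langle Q\rangle_\psi}\right)^2,\;}
\end{equation}
\emph{and the minimum is reached at the top eigenvector of $X+kQ$, with $k$ given by Eq.~\eqref{kchoice}.} Unlike the fixed-pump precision of Ref.~\cite{zuppardo}, this limit does not depend on the working point.

We can now compare the two strategies. At $k=0$, $\psi$ is the binomial state, with $x=N$ and $q=N(N-1)/4$. For $N=2$, Eq.~\eqref{tradeoff} then reads $f_R/16+f_\kappa/4\le1$. Its boundary is the line joining the two single-parameter optima, so joint estimation gains nothing.

For $N\ge3$, measure $(f_R,f_\kappa)$ in units of $(4N^2,4Q_*^2)$. The family \eqref{ff} contains $(1,0)$ and $(0,1)$. With $k=0$ and $r=1/2$ it also contains $(1/2,\zeta^2)$, where $\zeta=N(N-1)/(4Q_*)\ge3/4$. This point lies strictly above the line. Choosing among protocols at random mixes their Fisher matrices, so every point $(\nu,1-\nu)$ with $0<\nu<1$ can be strictly improved. Thus, for all positive weights,
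\begin{equation}
\mathcal C=\mathcal C_{se}\quad(N=2),\qquad\mathcal C<\mathcal C_{se}\quad(N\ge3).
\end{equation}

The bounds $x\le N$ and $q\le Q_*$, together with the binomial state, give
\begin{equation}
\label{largeN}
\mathcal C_\infty\le\mathcal C\le\left(\frac N{N-1}\right)^2\mathcal C_\infty,\qquad
\mathcal C_\infty=\mathcal K(N,Q_*)=\left(\sqrt{\sigma_R^2+\sigma_\kappa^2/4}+\sigma_\kappa/2\right)^2 .
\end{equation}
If we normalize $\mathcal C_\infty=1$, then $\sigma_\kappa=1-\sigma_R^2$, so $\sigma_R+\sigma_\kappa\le5/4$. The gain $\mathcal C_{se}/\mathcal C$ is therefore at most $25/16$. It tends to this value as $N\to\infty$ at $\sigma_R/\sigma_\kappa=2/3$.

We can also compare with direct access, for which Eq.~\eqref{free} is empty. For $N=2$, the operators $X$ and $Q$ act as $2\sigma_x$ and $(1+\sigma_z)/2$ on the span of $\ket1$ and $\ket0+\ket2$. Entangle this qubit maximally with $E$ to form $e_0$, and take $e_1=\sigma_xe_0$ and $e_2=\sigma_ze_0$. This reaches both single-parameter optima at once, with cost $\sigma_R^2+\sigma_\kappa^2$. For two atoms, working through the cavity thus costs a factor of up to two.

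At large $N$ this price disappears. For any protocol with direct access, Bessel's inequality in a dilation of Eq.~\eqref{Phit} gives $F_{RR}\le4t^2\mathrm{Var}X$ and $F_{\kappa\kappa}\le16t^2\mathrm{Var}\,Q$, evaluated in the time-averaged atomic state. In spin language $X=2J_x$ and $Q=N^2/4-J_z^2$, so
\begin{equation}
\label{casimir}
X^2\le4Q+2N,\qquad Q^2\le N^2Q/4 .
\end{equation}
With $r=(4\langle Q\rangle+2N)/[N(N+2)]$, these imply $\mathrm{Var}X\le rN(N+2)$ and $\mathrm{Var}\,Q\le r(1-r)[N(N+2)/4]^2$. Comparing with Eq.~\eqref{ff}, and then with the binomial state, we find at every $t$
\begin{equation}
\label{directbound}
t^2\,\Tr(WF^{-1})\ge\mathcal K\Big(\sqrt{N(N+2)},\tfrac14N(N+2)\Big)\ge\left(\frac{N-1}{N+2}\right)^2\mathcal C .
\end{equation}

\section{Reaching the limit with a pumped cavity}
\label{light}

The lossy cavity attains Eq.~\eqref{main} exactly if it also contains one qubit, with the same dispersive shift, that belongs to a fully controllable memory $E$. In Eq.~\eqref{kick}, $\hat n$ is then replaced by $\hat n+(1+\sigma_z)/2$. Two opposite kicks, one of them conjugated by a qubit flip, give $e^{-i\chi(2\hat n+1)\sigma_z}$. Commutators with operators on $E$ produce $\hat n$ times any traceless operator on $E$, and Eq.~\eqref{lie} extends this to any polynomial in $\hat n$. An unused level of $E$ absorbs the traces. All the controls of Sec.~\ref{QET} are thus available at arbitrary speed.

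At large $N$ the memory is not needed. Let $N\ge7$ and choose $f(n)=\sin[\pi n/(N-1)]$ in Eq.~\eqref{Hf}. This is the mean of two allowed exponentials, and it cuts the end links, so $X_f\ket0=0$. Let $\psi\ge0$ be the top eigenvector of $X_f$, with eigenvalue $x_f$, and let $q_f=\langle Q\rangle_\psi$. The binomial trial state gives
\begin{equation}
x_f\ge N\cos^{N-1}\frac{\pi}{2(N-1)}\ge N\left[1-\frac{\pi^2}{8(N-1)}\right].
\end{equation}
Since $x_f\le\langle X\rangle_\psi$, Eq.~\eqref{casimir} gives $4q_f\ge x_f^2-2N$. It follows that both $x_f/N$ and $q_f/Q_*$ are at least $1-5/(N-1)$.

The vectors $\psi$, $(-1)^{\hat n}\psi$ and $\ket0$ are eigenvectors of $X_f$ with the distinct eigenvalues $x_f$, $-x_f$ and $0$. They can therefore be used in Eq.~\eqref{code} without tags. We take the value of $r$ that is optimal for $\mathcal C_\infty$, which depends only on $\sigma_R/\sigma_\kappa$.

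The protocol measures $\hat n$, prepares $e_0$ with one sweep, and evolves under $H_f$ for a time $t_h=t-4t_s$. Three more sweeps send the vectors \eqref{basis} in turn to $\ket0$, $\ket1$ and $\ket2$. By orthogonality, each of these sweeps can leave the earlier sites untouched. The run ends with a second measurement of $\hat n$.

In the basis of the three eigenvectors, the holding stage contributes $t_h\,\mathrm{diag}(x_f,-x_f,0)$ to $K_R$ and $-2t_h\,\mathrm{diag}(q_f,q_f,0)$ to $K_\kappa$. The only other element, that of $Q$ between the first two vectors, oscillates at frequency $2|R|x_f$ and contributes at most $2Q_*/(|R|x_f)$. The sweeps add operators of norm at most $4t_sN$ to $K_R$ and $8t_sQ_*$ to $K_\kappa$. By Eq.~\eqref{sweep},
\begin{equation}
\tilde B=t\left[\openone+O\!\left(\frac1{|R|t}\right)\right]\mathrm{diag}\left(\sqrt r\,x_f,\,-2\sqrt{r(1-r)}\,q_f\right).
\end{equation}
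Equation~\eqref{FB} now shows that, \emph{from any atomic state, classical pulses and homodyne detection achieve}
\begin{equation}
\label{classical}
t^2\,\Tr(WF^{-1})\le\left(\frac{N-1}{N-6}\right)^2\left[1+O\!\left(\frac1{|R|t}\right)\right]\mathcal C\qquad(|R|t\to\infty).
\end{equation}
The implied constant depends only on $\sigma_R/\sigma_\kappa$. In particular, the same runs give errors $\Delta R=O(1/(\sqrt MNt))$ and $\Delta\kappa=O(1/(\sqrt MN^2t))$ once $t$ exceeds a number of tunnelling times that is independent of $N$ and $\kappa$.

\section{Conclusions and outlook}
\label{conc}

The long-time precision of a complete indirect probe is fixed by one linear constraint: observables on which the probe cannot act must carry no current. For the cavity-coupled junction this leads to the exact limit \eqref{main}. The two-atom system studied in Ref.~\cite{zuppardo} is the only one in which optimal joint estimation brings no gain. For large condensates, Eqs.~\eqref{directbound} and \eqref{classical} show that no control of the atoms, however powerful, improves on the classically pumped cavity at leading order.

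These results concern local estimation over many runs, so the controls may depend on the working point. Attainability is proved within the model \eqref{master} and in the limit of short pulses of unbounded power. A real pump is limited by spontaneous emission and by the validity of the dispersive two-mode description, and atom loss will limit $t$. The optimum under such constraints remains open, as does the exact finite-$N$ optimum without a quantum memory.

\begin{thebibliography}{99}
\bibitem{milburn} G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A {\bf 55}, 4318 (1997); J. F. Corney and G. J. Milburn, Phys. Rev. A {\bf 58}, 2399 (1998).
\bibitem{zuppardo} M. Zuppardo, J. P. Santos, G. De Chiara, M. Paternostro, F. L. Semi\~ao, and G. M. Palma, \emph{Cavity-aided quantum parameter estimation in a bosonic double-well Josephson junction}, arXiv:1407.8077.
\bibitem{direct} S. Boixo, S. T. Flammia, C. M. Caves, and JM Geremia, Phys. Rev. Lett. {\bf 98}, 090401 (2007); H. Yuan and C.-H. F. Fung, Phys. Rev. Lett. {\bf 115}, 110401 (2015).
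\bibitem{zhou} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. {\bf 9}, 78 (2018).
\bibitem{gorecki} W. G\'orecki, S. Zhou, L. Jiang, and R. Demkowicz-Dobrza\'nski, Quantum {\bf 4}, 288 (2020).
\bibitem{kiukas} J. Kiukas, K. Yuasa, and D. Burgarth, arXiv:1701.07399.
\bibitem{mann} Z. Mann, N. Cao, R. Laflamme, and S. Zhou, arXiv:2503.07745.
\bibitem{combs} A. Altherr and Y. Yang, Phys. Rev. Lett. {\bf 127}, 060501 (2021); S. Kurdzia\l{}ek, F. Albarelli, and R. Demkowicz-Dobrza\'nski, arXiv:2410.01881; A. Tanggara, L. O. Conlon, A. V. Gorshkov, and K. Bharti, arXiv:2609.30398.
\bibitem{li} H. Li, Y. Tong, H. Ni, T. Gefen, and L. Ying, arXiv:2307.04690.
\bibitem{liu} S. Liu, Z. Xu, A. V. Gorshkov, X. Wu, Y.-X. Wang, and Z.-Y. Wei, arXiv:2610.02157.
\bibitem{hussain} M. I. Hussain, E. O. Ilo-Okeke, and T. Byrnes, arXiv:1404.4732.
\bibitem{gong} J. Gong, L. Morales-Molina, and P. H\"anggi, Phys. Rev. Lett. {\bf 103}, 133002 (2009).
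\bibitem{law} C. K. Law and J. H. Eberly, Phys. Rev. Lett. {\bf 76}, 1055 (1996).
\bibitem{paris} M. G. A. Paris, Int. J. Quantum Inf. {\bf 7}, 125 (2009).
\bibitem{matsumoto} K. Matsumoto, J. Phys. A {\bf 35}, 3111 (2002).
\bibitem{kato} S. Lloyd, A. J. Landahl, and J.-J. E. Slotine, Phys. Rev. A {\bf 69}, 012305 (2004); G. Kato, M. Owari, and K. Maruyama, Ann. Phys. {\bf 412}, 168046 (2020).
\bibitem{jurdjevic} V. Jurdjevic and H. J. Sussmann, J. Differ. Equations {\bf 12}, 313 (1972).
\bibitem{separate} W. G\'orecki and R. Demkowicz-Dobrza\'nski, arXiv:2203.09541.
\bibitem{sorensen} A. S. S\o{}rensen and K. M\o{}lmer, Phys. Rev. Lett. {\bf 86}, 4431 (2001).
\end{thebibliography}

\end{document}
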